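\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\mad}{{\rm mad}}
\newcommand{\Z}{\mathbb{Z}}

\title{Mapping signed graphs of maximum average degree\\ less than $3$ to $(K_6,M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(K_6,M)$ be the signed complete graph on six vertices whose negative edges form a perfect matching. Naserasr, \v{S}krekovski, Wang and Xu proved that every signed graph of maximum average degree less than $\frac{14}{5}$ maps to $(K_6,M)$. We raise this bound to $3$ and find all the exceptions: a signed graph of maximum average degree less than $3$ maps to $(K_6,M)$ if and only if it contains none of four signed graphs, of orders $5$, $7$, $7$ and $11$. At the value $3$ there are infinitely many minimal exceptions. The same four graphs are the only obstructions to circular $3$-coloring in this range, which sharpens a theorem of Beaudou, Haxell, Nurse, Sen and Wang.

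We also determine the best girth condition for planar graphs. Every signed planar graph of girth at least $6$ maps to $(K_6,M)$, and we construct one of girth $5$ that is not even circular $3$-colorable. Its dual disproves the conjecture of Li, Naserasr, Wang and Zhu that all $5$-edge-connected signed graphs have a circular $3$-flow.
\end{abstract}

\section{Introduction}

A \emph{signed graph} $(G,\sigma)$ is a graph in which each edge is declared positive or negative. We usually write just $G$. Graphs are finite and, unless stated otherwise, simple, and $v(G)$ and $e(G)$ are the numbers of vertices and edges. The sign of a walk is the product of the signs of its edges. To \emph{switch} at a vertex is to reverse the signs of the edges at that vertex. Two signatures of a graph are related by switchings exactly when they give each cycle the same sign \cite{Za82}. We identify signed graphs that are isomorphic after switching, and ``$G$ contains $H$'' is meant in this sense.

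A signed graph $G$ \emph{maps to} $H$ if there is a homomorphism of the underlying graphs that preserves the signs of closed walks. Equivalently, after some switchings in $G$, there is a homomorphism that preserves the sign of every edge \cite{NSZ21}. The \emph{type} of a walk is the element $ij\in\Z_2^2$, where $i$ is the parity of its number of negative edges and $j$ is the parity of its length. We write $g_{ij}(G)$ for the least length of a nontrivial closed walk of type $ij$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(H)/v(H)$ over the nonempty subgraphs $H$ of $G$.

Our target is $(K_6,M)$, in which the edges of a perfect matching $M$ are negative and all other edges are positive. It encodes $3$-coloring: a graph is $3$-colorable if and only if the signed graph obtained by replacing each edge with a negative $4$-cycle maps to $(K_6,M)$ (see \cite{NSWX}). The starting point of this work is the following result of Naserasr, \v{S}krekovski, Wang and Xu.

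\begin{theorem}[\cite{NSWX}]\label{thm:NSWX}
If $\mad(G)<\frac{14}{5}$, then $(G,\sigma)$ maps to $(K_6,M)$ for every signature $\sigma$. In particular, this holds when $G$ is planar and has girth at least $7$.
\end{theorem}

They showed by an example on five vertices that $\frac{14}{5}$ cannot be increased, and they left open whether the girth $7$ can be lowered. We show that their example is one of only four minimal obstructions of maximum average degree less than $3$, and that the best girth is $6$.

\section{Homomorphism to $(K_6,M)$ and circular $3$-coloring}

\subsection{Circular $3$-coloring}

Put $s(e)=0\in\Z_6$ if the edge $e$ is negative, and $s(e)=3$ if it is positive. By a \emph{coloring} of a signed graph $G$ we always mean a map $f:V(G)\to\Z_6$ such that
\[
f(u)-f(v)\in s(uv)+\{-1,0,1\}\qquad\text{for every edge }uv.
\]
So, with distances measured on the $6$-cycle, the ends of a negative edge have colors at distance at most $1$, and the ends of a positive edge have colors at distance at least $2$. A signed graph has a coloring exactly when it is \emph{circular $3$-colorable} in the sense of Naserasr, Wang and Zhu \cite{NWZ21}. Every signed graph that maps to $(K_6,M)$ has a coloring (Lemma~\ref{lem:translate}). The converse fails, as large complete graphs with all edges negative show.

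A signed graph is \emph{critical} for a property if it lacks the property while all its proper subgraphs have it. The result closest to ours is due to Beaudou, Haxell, Nurse, Sen and Wang.

\begin{theorem}[\cite{BHNSW}]\label{thm:BHNSW}
If $G$ is critical for circular $3$-colorability, then $e(G)\ge\frac{3v(G)-1}{2}$. Consequently, signed planar graphs of girth at least $6$ are circular $3$-colorable.
\end{theorem}

They too left the case of girth $5$ open. Naserasr \cite{N26}, building on work of Jafari, recently proved that signed planar graphs with $g_{10}\ge6$ and $g_{01}\ge7$ have circular chromatic number less than $3$, and that those of girth $5$ have circular chromatic number less than $\frac{10}{3}$. These results concern circular coloring and do not provide a homomorphism to $(K_6,M)$. In the bipartite case, Naserasr and Wang \cite{NW} used the Four-Color Theorem to show that signed bipartite planar graphs with no negative $4$-cycle map to $(K_{3,3},M)$, a subgraph of $(K_6,M)$.

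\subsection{Mapping to $(K_6,M)$}

A \emph{link} between $u$ and $v$ is a path of length $2$ from $u$ to $v$ whose middle vertex has degree $2$. The four \emph{exceptional} signed graphs are defined below. The named vertices are their \emph{branch vertices}. All links in the list are negative paths, each with its own middle vertex.
\begin{center}
\begin{tabular}{c|l|c|l|c}
 & negative edges & positive edge & links & $(v,e)$\\ \hline
$W_1$ & $ha,\,hb,\,ac,\,bc$ & $ab$ & $hc$ & $(5,7)$\\
$W_2$ & $ha,\,hb,\,ac,\,bd,\,cd$ & $ab$ & $hc,\,hd$ & $(7,10)$\\
$W_3$ & $ha,\,hb,\,hc$ & $ab$ & $ch,\,ca,\,cb$ & $(7,10)$\\
$W_4$ & $ha,\,hb,\,hc,\,hd$ & none & $ab,\,ac,\,ad,\,bc,\,bd,\,cd$ & $(11,16)$
\end{tabular}
\end{center}
The graph $W_1$ is the example of \cite{NSWX}, and it also appears in \cite{BHNSW}. Our main result is the following.

\begin{theorem}\label{thm:main}
For a signed graph $G$ with $\mad(G)<3$, the following are equivalent:
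\begin{enumerate}
\item[(i)] $G$ maps to $(K_6,M)$;
\item[(ii)] $G$ is circular $3$-colorable;
\item[(iii)] $G$ contains none of $W_1,W_2,W_3,W_4$.
\end{enumerate}
No finite list of subgraphs characterizes (i) or (ii) among signed graphs with $\mad(G)\le3$.
\end{theorem}

The only exceptional graph with average degree at most $\frac{14}{5}$ is $W_1$, where equality holds, so Theorem~\ref{thm:NSWX} follows. We also obtain Theorem~\ref{thm:BHNSW} for the more demanding target $(K_6,M)$, together with all cases of equality.

\begin{corollary}\label{cor:critical}
Let $G$ be critical for mapping to $(K_6,M)$, or critical for circular $3$-colorability. Then $e(G)\ge\frac32v(G)$, unless $G$ is one of $W_1,W_2,W_3,W_4$.
\end{corollary}

\begin{theorem}\label{thm:planar}
\begin{enumerate}
\item[(a)] Every signed planar graph with $g_{10}\ge6$ and $g_{01},g_{11}\ge7$ maps to $(K_6,M)$. In particular, every signed planar graph of girth at least $6$ does.
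\item[(b)] There is a signed planar graph of girth $5$, on $76$ vertices, that is not circular $3$-colorable and hence does not map to $(K_6,M)$.
\end{enumerate}
\end{theorem}

We use the potential method of Kostochka and Yancey \cite{KY14}, which was adapted to circular $3$-coloring in \cite{BHNSW}. That method contracts a colored subgraph onto the target, and $(K_6,M)$ is too dense for this to work directly. We therefore prove the existence of a stronger kind of coloring, for which contraction onto a triangle is enough. It is introduced in Section~\ref{sec:prelim}. The exceptional graphs are studied in Section~\ref{sec:exceptional}, and Section~\ref{sec:proof} contains the main proof. Tightness and planar graphs are the subject of Section~\ref{sec:planar}.

\section{Preliminary}\label{sec:prelim}

If $f$ is a coloring, then so is $\pm f+\gamma$ for each $\gamma\in\Z_6$. When we switch at a colored vertex we add $3$ to its color, which keeps the coloring valid. The \emph{layer} of a color, or of a colored vertex, is its residue modulo $3$. An edge $uv$ is \emph{flat} if $f(u)-f(v)=s(uv)$, that is, if its ends are in the same layer. A \emph{flat cycle} is a cycle of flat edges, and a coloring is \emph{good} if it has no flat cycle. Flatness is not affected by switching.

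\begin{lemma}\label{lem:translate}
A signed graph maps to $(K_6,M)$ if and only if it has a coloring in which all flat cycles are even. In particular, a good coloring yields a homomorphism to $(K_6,M)$.
\end{lemma}

\begin{proof}
Given a coloring, switch at the vertices of odd color. The colors are now $0,2,4$, and the flat edges are exactly the negative edges. If these form a bipartite graph, send each color class to the two ends of its own edge of $M$, following the bipartition. This preserves the sign of every edge. Conversely, given a homomorphism that preserves the signs of edges, give color $2i$ to the vertices mapped into the $i$th edge of $M$.
\end{proof}

Suppose that some of the vertices have received a good coloring $f$, and let $v$ be uncolored. A colored neighbor $u$ \emph{presents} the color $f(u)+s(uv)$ to $v$. A color is \emph{safe} for $v$ if it is within distance $1$ of the color presented by each colored neighbor, and makes at most one edge at $v$ flat. Giving $v$ a safe color keeps the coloring good. The following facts are immediate, and we use them without further reference.

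\begin{observation}
\begin{enumerate}
\item[(1)] A vertex with one colored neighbor has three consecutive safe colors.
\item[(2)] Suppose that $v$ has exactly two colored neighbors. If the colors they present are at distance at most $1$, then $v$ has at least two safe colors. If the distance is $2$ it has exactly one, and if the distance is $3$ it cannot be colored. If the distance is $0$ or $2$, some safe color makes neither edge flat.
\item[(3)] The middle vertex of a negative link between $u$ and $v$ has a safe color if $f(v)\ne f(u)$, and cannot be colored otherwise. For a positive link the condition is $f(v)\neq f(u)+3$. So a link from a colored vertex $u$ \emph{forbids} exactly one color at $v$, and this color is in the layer of $u$.
\item[(4)] A positive triangle has twelve colorings, none with a flat edge. If its three edges are positive, they are $(\gamma,\gamma+2,\gamma-2)$ and $(\gamma,\gamma-2,\gamma+2)$ for $\gamma\in\Z_6$.
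\end{enumerate}
\end{observation}

The \emph{potential} of a signed graph $H$ is $\rho(H)=3v(H)-2e(H)$. For $R\subseteq V(G)$ we write $\rho(R)=\rho(G[R])$. Thus $\mad(G)<3$ means that all nonempty sets have potential at least $1$. Nonempty graphs on at most three vertices have potential at least $3$, with equality only for a single vertex and a triangle. An \emph{obstacle} is a nonempty signed graph that is exceptional or has potential at most $0$. The exceptional graphs have potential $1$.

Let $R$ be a proper subset of $V(G)$ such that no vertex outside $R$ has two neighbors in $R$, and let $f$ be a coloring of $G[R]$. We define a simple signed graph $G_f$ as follows. Switch at the vertices of $R$ of odd color. Then replace $R$ by a triangle $X=x_0x_2x_4$ with positive edges, and replace each edge $uv$ with $u\in R$ and $v\notin R$ by an edge $x_{f(u)}v$ of the same sign.

\begin{lemma}\label{lem:contract}
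\begin{enumerate}
\item[(a)] If $G_f$ has a good coloring, then $f$ extends to a coloring of $G$ whose flat cycles all lie in $G[R]$.
\item[(b)] If $K\subseteq G_f$ is an obstacle that meets $X$, then $R'=R\cup(V(K)\setminus V(X))$ properly contains $R$, and
\[
\rho(R')\le\rho(R)+\rho(K)-\rho(K\cap X)\le\rho(R)-2.
\]
The first inequality is an equality only if $K$ uses all the edges of $G[R']$ that are not in $G[R]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may assume that the good coloring gives color $i$ to $x_i$. It then combines with $f$ to give a coloring of $G$. A flat edge inside $R$ joins two vertices of the same color. So if a flat cycle is not contained in $G[R]$, its edges outside $G[R]$ form a nonempty closed trail of flat edges in $G_f$, which is impossible.

(b) Since $\rho(K)\le1$, the graph $K$ is not contained in $X$. In passing from $G[R]$ to $G[R']$ we add $v(K)-v(K\cap X)$ vertices and at least $e(K)-e(K\cap X)$ edges. Finally, $\rho(K\cap X)\ge3$.
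\end{proof}

\section{The four exceptional signed graphs}\label{sec:exceptional}

\begin{lemma}\label{lem:uncolorable}
No exceptional signed graph has a coloring.
\end{lemma}

\begin{proof}
Suppose $f$ is a coloring, with $f(h)=0$. In $W_4$, the vertices $a,b,c,d$ need four distinct colors from $\{5,0,1\}$. In the other three graphs $hab$ is a positive triangle, so we may assume that $f(a)=1$ and $f(b)=5$. In $W_1$ this forces $f(c)=0$, which the link forbids. In $W_2$ we get $f(c)\in\{1,2\}$ and $f(d)\in\{4,5\}$, so the edge $cd$ is violated. In $W_3$ we have $f(c)\in\{5,0,1\}$, and the links forbid all three colors.
\end{proof}

The next observation can be read from the definitions.

\begin{observation}\label{obs:signs}
Each exceptional signed graph is $2$-connected. Its triangles are positive, its induced $4$-cycles are negative, and these cycles span its cycle space. Hence the sign of each of its cycles is determined by the underlying graph.
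\end{observation}

The following lemma says that small modifications of an exceptional graph are colorable, with one exception.

\begin{lemma}\label{lem:table}
Let $K$ be exceptional, and let $xy$ be an edge between two branch vertices of $K$.
\begin{enumerate}
\item[(a)] The graph $K-xy$ has two good colorings that differ at only one vertex. This vertex is $x$ or $y$, and its two colors are consecutive.
\item[(b)] Replace $xy$ by a path $xvy$ with $s(xv)+s(vy)=s(xy)$, and join $v$ to any vertex $z$ of $K$ by a new link of either sign. The resulting signed graph has a good coloring or is $W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to symmetry, $xy$ is one of the ten edges in Table~\ref{tab}. By switching at $v$, we may take both edges of $xvy$ to be negative, except that $av$ is positive when $xy=ab$. The table lists colorings of the subdivided graph, as the colors of $h,a,b,c$, and of $d$ if present, followed by the color of $v$. In each of them the ends of every link have different colors, and at most two of the edges outside links are flat. So each extends to a good coloring by choosing safe colors for the middle vertices.

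\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l|c|c}
$K$ & $xy$ & first coloring & second coloring & change & case (3)\\ \hline
$W_1$ & $ab$ & $(0,0,1,1;\,2)$ & $(0,1,0,1;\,5)$ & $a\mapsto1$ & middle of $hc$\\
$W_1$ & $ac$ & $(0,1,5,5;\,0)$ & & $c\mapsto4$ & \\ \hline
$W_2$ & $cd$ & $(0,1,5,2,4;\,3)$ & $(0,1,5,1,5;\,0)$ & $c\mapsto1$ & $h$\\
$W_2$ & $ac$ & $(0,1,5,3,4;\,2)$ & $(0,1,5,5,4;\,0)$ & $c\mapsto4$ & \\
$W_2$ & $ab$ & $(0,1,0,2,1;\,5)$ & $(0,0,1,1,2;\,2)$ & $b\mapsto1$ & \\
$W_2$ & $ha$ & $(0,2,5,3,4;\,1)$ & $(0,2,0,1,1;\,1)$ & $a\mapsto3$ & $d$\\ \hline
$W_3$ & $hc$ & $(0,1,5,2;\,1)$ & $(0,1,5,4;\,5)$ & $c\mapsto3$ & \\
$W_3$ & $ha$ & $(0,2,0,1;\,1)$ & $(0,4,0,1;\,5)$ & $a\mapsto3$ & \\
$W_3$ & $ab$ & $(0,0,1,5;\,2)$ & $(0,1,0,5;\,5)$ & $a\mapsto1$ & $c$\\ \hline
$W_4$ & $hd$ & $(0,5,0,1,2;\,1)$ & $(0,0,1,5,2;\,1)$ & $d\mapsto3$ &
\end{tabular}
\caption{Colorings for Lemma~\ref{lem:table}.}\label{tab}
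\end{table}

(a) Delete $v$ and take the first coloring, before and after the change in the fifth column. Both satisfy all edges and links of $K-xy$, with at most two flat edges between branch vertices. It remains to color the middle vertex $u$ of each link at the changed vertex in the same way in both. The changed vertex presents $\gamma$ to $u$ in one coloring and $\gamma+1$ in the other. Let the other end of the link present $\beta$. The link is satisfied both times, so $\beta\in\{\gamma-1,\gamma,\gamma+1,\gamma+2\}$. One of $\gamma,\gamma+1$ is at distance exactly $1$ from $\beta$, and this color is safe for $u$ in both colorings.

(b) Given $t\in\{0,3\}$, we need a good coloring with $f(v)-f(z)\ne t$. Call a link of $K$ \emph{loose} if its ends have colors at distance at least $2$. The middle vertex of a loose link has two safe colors. The middle vertex of any other link lies in the layer that contains neither end. For every row and every $z$, apart from $z=h$ in the second row, one of the following holds:
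\begin{enumerate}
\item[(1)] in one of the listed colorings, $z$ and $v$ are in different layers;
\item[(2)] $z$ is the middle vertex of a link that is loose in one of the listed colorings;
\item[(3)] $f(v)-f(z)$ is $0$ in one of the listed colorings and $3$ in the other.
\end{enumerate}
The last column gives the vertices for which (3) is needed. In each case we obtain the required coloring. For $z=h$ in the second row we have $f(v)=f(h)$, so a positive link is satisfied. With a negative link the graph is $W_2$, whose vertices $h,a,b,c,d$ are here called $h,a,b,v,c$.
\end{proof}

\section{Mapping signed graphs to $(K_6,M)$}\label{sec:proof}

By Lemmas~\ref{lem:translate} and~\ref{lem:uncolorable}, the equivalences in Theorem~\ref{thm:main} follow from the next statement.

\begin{theorem}\label{thm:good}
Every signed graph that contains no obstacle has a good coloring.
\end{theorem}

Let $G$ be a counterexample with the fewest vertices and, subject to this, the fewest edges. Put $V=V(G)$. All nonempty subsets of $V$ have potential at least $1$, and all proper subgraphs of $G$ have good colorings. Any signed graph with fewer vertices and no good coloring contains an obstacle.

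As in \cite{NSWX}, a \emph{$k$-vertex} has degree $k$, a \emph{$k^+$-vertex} has degree at least $k$, and a \emph{$k_i$-vertex} is a $k$-vertex with exactly $i$ neighbors of degree $2$. The \emph{weight} of a $3^+$-vertex $v$, denoted $\omega(v)$, is twice its number of $3^+$-neighbors plus its number of $2$-neighbors.

\subsection{Reducible configurations}

The first lemma has close analogues in \cite{NSWX,BHNSW}.

\begin{lemma}\label{lem:basic}
The graph $G$ is $2$-connected and has no two adjacent $2$-vertices. Every $3^+$-vertex has weight at least $5$, with equality only for $3_1$-vertices and $4_3$-vertices.
\end{lemma}

\begin{proof}
Good colorings of the blocks of a graph can be shifted so that they agree at the cut vertices. Hence $G$ is $2$-connected. If $v$ and $u$ are adjacent $2$-vertices, color $G-v-u$. Then $v$ has three safe colors, and the link through $u$ forbids only one. So the ends of every link are $3^+$-vertices.

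If a $3$-vertex $v$ has two $2$-neighbors, delete these three vertices and color the rest. Again $v$ has three safe colors, and the links forbid at most two. If $v$ is a $4_4$- or $5_5$-vertex, delete it with its neighbors. The links then forbid at most five of its six colors. The claim about weights follows.
\end{proof}

\subsubsection{Sets of small potential}

\begin{lemma}\label{lem:gap}
Every nonempty proper subset $R$ of $V$ has $\rho(R)\ge2$. If $|V\setminus R|\ge2$, then $\rho(R)\ge3$.
\end{lemma}

\begin{proof}
We may assume $|R|\ge4$. Suppose that no vertex outside $R$ has two neighbors in $R$, and take a good coloring $f$ of $G[R]$. The graph $G_f$ is smaller than $G$ and has no good coloring, by Lemma~\ref{lem:contract}(a). So it contains an obstacle, which meets $X$ because $G$ contains none. Lemma~\ref{lem:contract}(b) gives $\rho(R)\ge\rho(R')+2\ge3$.

Otherwise $\rho(R)\ge\rho(R\cup\{u\})+1\ge2$ for some $u\notin R$. This proves the first claim. Applying it to $R\cup\{u\}$ proves the second.
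\end{proof}

\begin{lemma}\label{lem:addlink}
Suppose $|V\setminus S|\ge2$. For any distinct $x,y\in S$ and any $t\in\{0,3\}$, the graph $G[S]$ has a good coloring with $f(x)-f(y)\ne t$.
\end{lemma}

\begin{proof}
Add to $G[S]$ a link of the appropriate sign between $x$ and $y$, with middle vertex $u$. The new graph has fewer vertices than $G$. An obstacle $K$ in it would contain $u$, and then $\rho(K)\ge\rho(K-u)-1\ge2$ by Lemma~\ref{lem:gap}. So there is no obstacle, and the new graph has a good coloring.
\end{proof}

\begin{lemma}\label{lem:gap2}
If $|R|\ge4$ and $\rho(R)=3$, then $|V\setminus R|\le4$.
\end{lemma}

\begin{proof}
Suppose $|V\setminus R|\ge5$. By Lemma~\ref{lem:gap}, no vertex outside $R$ has two neighbors in $R$. For any good coloring $f$ of $G[R]$, we find as before an obstacle $K_f\subseteq G_f$ that meets $X$. Lemma~\ref{lem:contract}(b) gives $\rho(R')\le1$, so equality holds throughout, and $R'=V$ by Lemma~\ref{lem:gap}. Thus $K_f$ is exceptional, it contains all vertices outside $X$ and all edges at them, and $K_f\cap X$ is a single vertex or the whole triangle.

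An exceptional graph with a triangle has at most seven vertices, so $K_f\cap X$ is a single vertex. Two things follow, for every $f$. First, all vertices of $R$ with a neighbor outside $R$ are in the same layer. Second, the underlying graph of $K_f$ is the graph $G/R$ obtained by identifying $R$ to one vertex.

As $G$ is $2$-connected, two distinct vertices $x,y\in R$ have neighbors outside $R$. Since $G/R$ is $2$-connected, it has a cycle $C$ that uses an edge at $x$ and an edge at $y$. By Lemma~\ref{lem:addlink}, there are good colorings $f$ and $g$ of $G[R]$ with $f(x)-f(y)\ne3$ and $g(x)-g(y)\ne0$. Hence $f(x)=f(y)$ and $g(x)=g(y)+3$. In forming $G_f$ we switch at both or neither of $x,y$, and in forming $G_g$ we switch at exactly one of them. So $C$ has different signs in $K_f$ and $K_g$, contrary to Observation~\ref{obs:signs}.
\end{proof}

\begin{lemma}\label{lem:addedge}
Suppose $|V\setminus S|\ge2$, and let $x,y\in S$ be distinct and nonadjacent. Suppose that, for some choice of sign for $xy$, the graph $G[S]+xy$ has no good coloring.
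\begin{enumerate}
\item[(a)] There is a set $R\subseteq S$ containing $x$ and $y$ such that $G[R]+xy$ is exceptional.
\item[(b)] If $|V\setminus S|\ge4$, then $G[S]$ has two good colorings that differ at only one vertex. This vertex is $x$ or $y$, and its two colors are consecutive.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[S]+xy$ contains an obstacle $K$, which must use $xy$. For $R=V(K)$ we have $3\le\rho(R)\le\rho(K)+2\le3$. So $K$ is exceptional and $K=G[R]+xy$, which proves (a). In (b), Lemma~\ref{lem:gap2} gives $R=S$. If $x$ and $y$ are branch vertices of $K$, apply Lemma~\ref{lem:table}(a). Otherwise one of them has degree $1$ in $G[S]$. If we color it last, it has three consecutive safe colors.
\end{proof}

\subsubsection{Vertices of weight $5$}

\begin{lemma}\label{lem:43}
The graph $G$ has no $4_3$-vertex.
\end{lemma}

\begin{proof}
Let $v$ be a $4_3$-vertex with $3^+$-neighbor $x$ and links to $z_1,z_2,z_3$. Let $S$ be obtained from $V$ by removing $v$ and its three $2$-neighbors. Switch at $v$, if necessary, to make $xv$ negative.

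No good coloring $f$ of $G[S]$ extends to $G$, so the three links must forbid exactly the colors $f(x)-1,f(x),f(x)+1$. In particular $z_1,z_2,z_3$ are in different layers, so they are distinct. If $z_i=x$, the link to $z_i$ forbids $f(x)$ and is therefore negative. We make the other links negative by switching at their ends $z_i$. Now every good coloring $f$ of $G[S]$ satisfies
\begin{equation}\label{eq:three}
\{f(z_1),f(z_2),f(z_3)\}=\{f(x)-1,\,f(x),\,f(x)+1\}.
\end{equation}
Whether or not $x$ is one of the $z_i$, equation \eqref{eq:three} determines the color of each vertex of $U=\{x,z_1,z_2,z_3\}$ from the colors of the other vertices of $U$. So Lemma~\ref{lem:addedge}(b) gives the following.
\begin{quote}
$(*)$ If two vertices of $U$ are nonadjacent, then $G[S]$ together with an edge of either sign between them has a good coloring.
\end{quote}
By \eqref{eq:three}, no good coloring of $G[S]$ satisfies a positive edge $xz_i$. Hence, by $(*)$, each $z_i\ne x$ is joined to $x$ by a negative edge.

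Suppose first that $x=z_3$, say. Then $f(z_1)-f(z_2)=\pm2$ for every $f$. By $(*)$, the vertices $z_1$ and $z_2$ are adjacent, and the edge between them is positive. So $G$ contains $W_3$, with $(h,a,b,c)=(x,z_1,z_2,v)$, a contradiction. Thus $|U|=4$.

We claim that any two of $z_1,z_2,z_3$ are adjacent or have a common neighbor other than $x$. Suppose this fails for $z_1,z_2$. In $G[S]$, identify them to a vertex $z$ and keep one of the two edges $xz$. This gives a simple graph $G'$. A good coloring of $G'$ would give a coloring of $G[S]$ with $f(z_1)=f(z_2)$. That coloring would be good, because the image of a flat cycle is a closed walk of flat edges that uses some edge exactly once. This contradicts \eqref{eq:three}. So $G'$ contains an obstacle $K$, and $z\in V(K)$. Put $R=(V(K)\setminus\{z\})\cup\{x,z_1,z_2\}$.
\begin{itemize}
\item If $x\in V(K)$, then $G[R]$ has one more vertex and at least one more edge than $K$. So $\rho(R)\le2$, contrary to Lemma~\ref{lem:gap}.
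\item If $x\notin V(K)$, then $G[R]$ has two more vertices than $K$ and the two extra edges $xz_1,xz_2$. So $\rho(R)\le3$, and $R=S$ by Lemmas~\ref{lem:gap} and~\ref{lem:gap2}. But then $xz_3$ is a third extra edge, and $\rho(R)\le1$, a contradiction.
\end{itemize}
This proves the claim.

The star on $U$ has potential $6$. Adding an edge $z_iz_j$ lowers the potential by $2$. Adding a vertex joined to two of the $z_i$ lowers it by $1$, and adding a vertex joined to all three lowers it by $3$. By Lemma~\ref{lem:gap}, the total decrease is at most $3$. So the three pairs have either three distinct common neighbors outside $U$ or a single one. In both cases the potential falls to $3$. By Lemmas~\ref{lem:gap} and~\ref{lem:gap2}, $G[S]$ has no further vertices or edges.

In the first case, $G[S]$ is the star with a link between each two of its leaves. As $G$ is not $W_4$, some link is positive, say the one between $z_1$ and $z_2$. Then the colors $0,1,1,5$ on $x,z_1,z_2,z_3$ extend to a good coloring of $G[S]$.

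In the second case, $G[S]$ is the star with one more vertex $u$, adjacent to the three leaves. After switching at $u$ and renumbering, we may assume that $uz_1$ and $uz_2$ are negative. Give $x,z_1,z_2,z_3$ the colors $0,1,1,0$. Give $u$ the color $0$ if $uz_3$ is negative and the color $2$ otherwise. This coloring is good.

Both colorings contradict \eqref{eq:three}.
\end{proof}

\begin{lemma}\label{lem:31}
Every $3_1$-vertex $v$ forms a positive triangle with its two $3^+$-neighbors.
\end{lemma}

\begin{proof}
Let $x,y$ be the $3^+$-neighbors of $v$, let $vwz$ be the link at $v$, and put $S=V\setminus\{v,w\}$. If a good coloring $f$ of $G[S]$ satisfies
\begin{equation}\label{eq:two}
f(x)-f(y)\in s(xv)+s(vy)+\{-1,0,1\},
\end{equation}
then $v$ has two safe colors. The link forbids at most one of them, so $f$ extends to $G$. Hence no good coloring of $G[S]$ satisfies \eqref{eq:two}. If $vxy$ were a negative triangle, then $s(xy)=s(xv)+s(vy)$, and all of them would.

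It remains to rule out that $x$ and $y$ are nonadjacent. In that case, add to $G[S]$ an edge $xy$ with $s(xy)=s(xv)+s(vy)$. Lemma~\ref{lem:addedge}(a) gives $R\subseteq S$ such that $K=G[R]+xy$ is exceptional. Then $\rho(R\cup\{v\})=2$, so $R=S$ by Lemma~\ref{lem:gap}. If $x$ and $y$ are both branch vertices of $K$, then Lemma~\ref{lem:table}(b) shows that $G$ has a good coloring or is $W_2$, a contradiction.

So we may assume that $y$ has degree $2$ in $K$. Since $y$ is a $3^+$-vertex of $G$, we have $z=y$, and the neighbors of $y$ are $v$, $w$ and one more vertex $u$. Color $G-\{v,w,y\}$. Among the three consecutive safe colors of $v$, choose one for which the colors presented to $y$ by $v$ and $u$ are at distance $0$ or $2$. Then color $y$ so that neither $vy$ nor $uy$ is flat. Now $v$ and $y$ are in different layers, so $w$ has a safe color, a contradiction.
\end{proof}

We write $T(v)$ for the triangle given by Lemma~\ref{lem:31}.

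\subsubsection{Positive triangles}

\begin{lemma}\label{lem:triangles}
\begin{enumerate}
\item[(a)] No $2$-vertex outside a positive triangle has both of its neighbors in that triangle.
\item[(b)] No two positive triangles share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Delete the $2$-vertex and color the rest. Its neighbors are in different layers, so it has a safe color.

(b) Suppose that $hab$ and $cab$ are positive triangles. Their four vertices induce exactly five edges and have potential $2$. By (a), neither $h$ nor $c$ is a $2$-vertex. By Lemma~\ref{lem:gap}, $G$ has just one more vertex. This vertex is adjacent to $h$ and $c$, and it has degree $2$ because $\rho(V)\ge1$. Switch so that the two triangles are signed as in $W_1$. Since $G$ is not $W_1$, the link between $h$ and $c$ is positive. Then the colors $0,1,5,0$ on $h,a,b,c$ extend to a good coloring of $G$.
\end{proof}

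\begin{lemma}\label{lem:one}
For every $3_1$-vertex $v$, the triangle $T(v)$ contains no other $3_1$-vertex.
\end{lemma}

\begin{proof}
Suppose $T(v)=xvv'$, where $v'$ is also a $3_1$-vertex. Let $vwz$ and $v'w'z'$ be the links at $v$ and $v'$. By Lemma~\ref{lem:triangles}(a), $w\ne w'$ and $z,z'\notin T(v)$. Put $S=V\setminus\{v,v',w,w'\}$, and switch so that the edges of $T(v)$ are positive.

Let $f$ be a good coloring of $G[S]$. We can give $v$ and $v'$ the colors $f(x)+2$ and $f(x)-2$ in either order. Both orders fail only if the two links forbid the same color and this color is $f(x)\pm2$. So this happens for every $f$, and Lemma~\ref{lem:addlink} gives $z=z'$. Switch at $z$ so that the link $vwz$ is negative. Then $f(z)-f(x)=\pm2$ for every good coloring $f$ of $G[S]$.

If $x$ and $z$ are nonadjacent, then adding a negative edge $xz$ to $G[S]$ destroys all good colorings. Lemma~\ref{lem:addedge}(b) gives two good colorings of $G[S]$ in which $f(z)-f(x)$ has different parities, a contradiction.

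So $x$ and $z$ are adjacent, and $\{x,z,v,v',w,w'\}$ has potential $2$. By Lemma~\ref{lem:gap}, $G$ has at most one more vertex, and such a vertex has degree $2$ because $\rho(V)\ge1$. Hence $z$ is a $3_2$-vertex or a $4_3$-vertex, contrary to Lemmas~\ref{lem:basic} and~\ref{lem:43}.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every $3_1$-vertex $v$, the triangle $T(v)$ contains a vertex of weight at least $7$.
\end{lemma}

\begin{proof}
Suppose not, and let $T(v)=xyv$, switched so that its edges are positive. By Lemmas~\ref{lem:basic}, \ref{lem:43} and~\ref{lem:one}, $\omega(x)=\omega(y)=6$. So outside the triangle, each of $x$ and $y$ has either one $3^+$-neighbor or two $2$-neighbors. Let $S$ be obtained from $V$ by removing $T(v)$ and the $2$-vertices adjacent to it. By Lemma~\ref{lem:triangles}(a), all links from $T(v)$ end in $S$.

It suffices to find a good coloring of $G[S]$ and a coloring of $T(v)$ that satisfy the edges and links between them. Indeed, no edge of $T(v)$ is flat, and each of its vertices has at most one neighbor in $S$, so no flat cycle arises.

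If neither $x$ nor $y$ has a neighbor in $S$, there are five links. Each excludes two of the twelve colorings of $T(v)$, so some coloring remains.

Otherwise we may assume that $x$ has a neighbor $x'\in S$. Shift the coloring of $G[S]$ so that $x'$ presents $0$ to $x$. The candidates for the colors of $(x,y,v)$ are
\[
(5,1,3),\quad(0,2,4),\quad(1,3,5),\quad(5,3,1),\quad(0,4,2),\quad(1,5,3).
\]
If $y$ has two links, they exclude at most three candidates, and the link at $v$ excludes at most two. So one remains.

Finally, suppose that $y$ has a neighbor $y'\in S$, which presents $\beta$ to $y$. We can choose the coloring of $G[S]$ so that $\beta\ne0$. If $x'\ne y'$, this is Lemma~\ref{lem:addlink}. If $x'=y'$, the triangle $x'xy$ is negative by Lemma~\ref{lem:triangles}(b), and so $\beta=3$. Negating all colors if necessary, we may assume $\beta\in\{1,2,3\}$. The edge $yy'$ is then satisfied by $(0,2,4)$ and by at least one of $(5,1,3)$ and $(1,3,5)$. These give different colors to $v$, so one of them satisfies the link at $v$.
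\end{proof}

\subsection{Discharging method}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Give each $3^+$-vertex $v$ the charge $\omega(v)-6$. Let $n_2$ be the number of $2$-vertices. No two of them are adjacent, so the weights add up to $4e(G)-6n_2$. The total charge is therefore
\[
4e(G)-6n_2-6\bigl(v(G)-n_2\bigr)=-2\rho(G)<0.
\]
By Lemmas~\ref{lem:basic} and~\ref{lem:43}, only the $3_1$-vertices have negative charge, and each of them has charge $-1$.

\medskip\noindent
{\bf Discharging rule.} Each $3_1$-vertex $v$ takes $1$ from a vertex of $T(v)$ of weight at least $7$.
\medskip

Such a vertex exists by Lemma~\ref{lem:heavy}, so each $3_1$-vertex ends with charge $0$. Suppose that $x$ gives charge to $k\ge1$ vertices. Their triangles are distinct by Lemma~\ref{lem:one}, and edge-disjoint by Lemma~\ref{lem:triangles}(b). So $x$ has at least $2k$ neighbors of degree at least $3$, and $\omega(x)\ge\max\{7,4k\}\ge6+k$. Thus all final charges are nonnegative, a contradiction.
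\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Suppose that $G$ is critical for one of the two properties, is not exceptional, and has $\rho(G)\ge1$. By Lemma~\ref{lem:uncolorable} it contains no exceptional graph. So by Theorem~\ref{thm:good} there is a nonempty set $R$ with $\rho(R)\le0$. Take $R$ maximal. Then $R\ne V(G)$, and no vertex outside $R$ has two neighbors in $R$.

By criticality, $G[R]$ has a coloring $f$. If the property is mapping to $(K_6,M)$, choose $f$ with all flat cycles even. By Lemmas~\ref{lem:translate} and~\ref{lem:contract}(a), $G_f$ has no good coloring, so it contains an obstacle $K$. If $K$ meets $X$, then Lemma~\ref{lem:contract}(b) contradicts the maximality of $R$. Otherwise $K$ is a subgraph of $G-R$, so $\rho(K)\le0$ and $\rho(R\cup V(K))\le0$. This again contradicts maximality.
\end{proof}

\section{Tightness and planarity}\label{sec:planar}

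\subsection{Tightness and examples}

Checking the subsets of branch vertices shows that every nonempty proper subgraph of an exceptional graph has potential at least $2$. By Theorem~\ref{thm:good}, all four graphs are therefore critical, and none can be dropped from Theorem~\ref{thm:main}.

For $l\ge3$, let $G_l$ be a negative cycle of length $l$ with a positive triangle built on each edge, using a new vertex each time. It has $2l$ vertices and $3l$ edges, and $\mad(G_l)=3$. These graphs were used in \cite{NSWX} for the targets $(K_{2k},M)$; see also \cite{BHNSW} for critical graphs of this density. The next proposition completes the proof of Theorem~\ref{thm:main}, and shows that Corollary~\ref{cor:critical} is tight for every even order at least $6$.

\begin{proposition}
The graph $G_l$ has no coloring, and each of its proper subgraphs has a good coloring.
\end{proposition}

\begin{proof}
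Given a coloring, switch so that all colors are even. Every edge is in a positive triangle, so no edge is flat. Hence all edges are positive, although the $l$-cycle is negative.

Now delete an edge from the triangle built on $xy$. Switch so that the edges of all other triangles are positive. Then $xy$, if still present, is negative. The other triangles form a chain of length at least $2$ from $x$ to $y$. We can color this chain properly with $0,2,4$ so that $x$ and $y$ get equal colors, or so that they get different colors. The first choice extends to a good coloring if $xy$ is present, and the second does if $xy$ was deleted.
\end{proof}

We turn to girth $5$. Let $J$ consist of a $6$-cycle $u_0u_1\dots u_5$ of negative edges and a vertex $c$ joined to each $u_i$ by a link. The links to $u_2$ and $u_5$ are positive, and the other four are negative.

\begin{lemma}\label{lem:gadget}
No coloring of $J$ has $f(u_3)=f(u_0)+3$. If $f(u_3)=f(u_0)\pm2$, then these two colors extend to a good coloring of $J$.
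\end{lemma}

\begin{proof}
Suppose $f(u_0)=0$ and $f(u_3)=3$. The links from $u_0$ and $u_3$ forbid $0$ and $3$ at $c$. The colors of $(u_1,u_2)$ are $(1,2)$ or $(5,4)$. The links from these vertices forbid $f(u_1)$ and $f(u_2)+3$, which in both cases are the colors $1$ and $5$. In the same way, the colors of $(u_4,u_5)$ are $(4,5)$ or $(2,1)$, and their links forbid $2$ and $4$. No color is left for $c$.

For the second claim we may assume $f(u_0)=0$ and $f(u_3)=2$. Give $u_1,u_2,u_4,u_5$ the color $1$ and give $c$ the color $3$. All links are satisfied, so their middle vertices have safe colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(b)]
Let $J^+$ be $J$ together with a negative link between $u_0$ and $u_3$. By Lemma~\ref{lem:gadget}, $u_0$ and $u_3$ are in different layers in every coloring of $J^+$. The graph $J^+$ has $14$ vertices and can be drawn in the plane with $u_0$ and $u_3$ on the outer face. It has girth $5$: a cycle through $c$ uses two links and at least one more edge, and the other cycles have length $5$ or $6$.

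Given a planar graph $H$, let $H^*$ be obtained by replacing each edge with a copy of $J^+$, with $u_0$ and $u_3$ as its ends. Then $H^*$ is planar. A cycle that is not contained in one copy passes through at least three copies, and has at least two edges in each. So $H^*$ has girth $5$. In any coloring of $H^*$, the layers form a proper $3$-coloring of $H$. Hence $K_4^*$, which has $4+6\cdot12=76$ vertices, has no coloring.
\end{proof}

\begin{corollary}
For signed planar graphs of girth $5$, it is NP-complete to decide whether there is a homomorphism to $(K_6,M)$. The same holds for circular $3$-colorability.
\end{corollary}

\begin{proof}
If $H^*$ has a coloring, then $H$ is $3$-colorable. Conversely, a proper coloring of $H$ with the colors $0,2,4$ extends to a good coloring of each copy of $J^+$, by Lemma~\ref{lem:gadget}. No flat path in a copy joins its two ends, since they are in different layers. So the coloring of $H^*$ is good. Finally, $3$-colorability of planar graphs is NP-complete \cite{GJS76}.
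\end{proof}

Li, Naserasr, Wang and Zhu \cite{LNWZ24} introduced circular flows in mono-directed signed graphs, where parallel edges are allowed. They showed that a signed plane graph is circular $r$-colorable if and only if its dual has a circular $r$-flow. They also conjectured that every $5$-edge-connected signed graph has a circular $3$-flow (Conjecture~7.5 in the arXiv version). The dual of $K_4^*$ is $5$-edge-connected, so this conjecture is false, even for planar graphs.

\subsection{Application to planar graphs}

For graphs of girth at least $6$, Theorem~\ref{thm:planar}(a) is immediate from Euler's formula and Theorem~\ref{thm:main}, because each exceptional graph has a $4$-cycle. The full statement also allows positive $4$-cycles. We deal with these by folding, an idea of Klostermeyer and Zhang \cite{KZ00} that was carried over to signed bipartite graphs in \cite{NRS13}.

\begin{proof}[Proof of Theorem~\ref{thm:planar}(a)]
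The hypothesis says that every closed walk of nonzero type has length at least $6$. Let $G$ be a plane counterexample with the fewest vertices and, subject to this, the fewest edges. Then $G$ is critical, and so it is $2$-connected. By Corollary~\ref{cor:critical}, $e(G)>\frac32(v(G)-2)$. By Euler's formula, some face has length at most $5$. It must be bounded by a positive $4$-cycle $abcd$, and we switch so that its four edges are positive.

Identify $a$ and $c$ across this face. If no closed walk of nonzero type and length at most $5$ is created, then parallel edges have equal signs and can be merged. The smaller graph then maps to $(K_6,M)$, and hence so does $G$. Therefore $G$ has a path $P$ from $a$ to $c$ of nonzero type and length at most $5$. In the same way, it has such a path $Q$ from $b$ to $d$.

By planarity, $P$ and $Q$ have a common vertex. Split both paths at this vertex. For each edge $xy$ of the face, let $C_{xy}$ be the closed walk formed by $xy$ and the two pieces that end at $x$ and at $y$. For two consecutive edges of the face, the types of the corresponding walks add up to the type of $P$ or of $Q$, so they are not both zero. Hence two opposite walks, say $C_{ab}$ and $C_{cd}$, both have nonzero type.

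The lengths of $C_{ab}$ and $C_{cd}$ add up to $|P|+|Q|+2\le12$. So both have length $6$, and $|P|=|Q|=5$. It follows that $C_{bc}$ and $C_{da}$ have odd lengths that add up to $12$. One of them has length at most $5$, a contradiction.
\end{proof}

For bipartite graphs, mapping to $(K_6,M)$ is equivalent to mapping to $(K_{3,3},M)$ \cite{NSWX}. So Theorem~\ref{thm:planar}(a) contains the theorem of Naserasr and Wang \cite{NW}, with a proof that avoids the Four-Color Theorem.

Naserasr, \v{S}krekovski, Wang and Xu also posed a problem in the spirit of Steinberg's conjecture. It asks for the least $k\ge3$ such that every signed bipartite planar graph maps to $(K_6,M)$ if it has no two $4$-cycles sharing an edge and no cycle of length $6,8,\dots,2k$. They noted that $k=14$ is enough.

\begin{corollary}
In this problem, $k=5$ is enough.
\end{corollary}

\begin{proof}
A minimal counterexample $G$ is critical and $2$-connected, and it is not a $4$-cycle. Suppose it has $p$ faces of length $4$ and $q$ faces of length at least $12$. Then $4p\le e(G)$ and $4p+12q\le2e(G)$, so $p+q\le e(G)/3$. Euler's formula gives $\rho(G)\ge6$, contrary to Corollary~\ref{cor:critical}.
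\end{proof}

We have not decided whether $k=3$ or $k=4$ is enough. A second question concerns Theorem~\ref{thm:planar}. The graph $K_4^*$ has $5$-cycles of both signs, and we do not know whether both are needed.

\begin{problem}
Let $G$ be a signed planar graph of girth $5$ in which all $5$-cycles have the same sign. Must $G$ map to $(K_6,M)$?
\end{problem}

\end{document}
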